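\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\mult{\operatorname{mult}}
\newcommand\cone[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title{Foliated flips of $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a sequence of flips of a foliated $3$-fold need not be a sequence of flips of any log canonical pair. This answers a question of Cascini and Spicer, both in rank one and in rank two.
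\end{abstract}
\maketitle

\section{Introduction}

The minimal model program for a foliation $\cF$ on a variety $X$ simplifies $(X,\cF)$ by contractions and flips which are negative for the canonical divisor $K_\cF$. The usual vanishing and base point free theorems are not available for $K_\cF$. Much of the theory therefore rests on a comparison: one finds a boundary $G$ such that a step of the $K_\cF$-program is also a step of the classical $(K_X+G)$-program.

On $3$-folds, the program for foliations of rank two is due to Spicer, Cascini--Spicer and Spicer--Svaldi \cite{Sp,CS21,SS}. There the boundary comes from approximating formal separatrices in an \'etale neighborhood of the flipping curve. Foliations of rank one were treated by McQuillan \cite{Mc} and by Cascini--Spicer \cite{CS25}, again through a local study of each flipping curve. For algebraically integrable foliations, a single boundary serves for the whole program once one passes to a model with Property $(*)$ (cf. \cite{ACSS,CHLX,CS23}), and the program has been extended to klt varieties \cite{LMX}. Toric foliations are studied in \cite{CC}, and some pathologies of foliated flops in \cite{CMS}.

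In their recent survey, Cascini and Spicer ask whether the comparison can be made globally, and for several flips at once.

\begin{ques}[{\cite[\S 6]{CS26}}]\label{question}
Given a sequence of $K_\cF$-flips $\phi: X\dashrightarrow X'$, is there a divisor $G\ge 0$ with $(X,G)$ log canonical for which $\phi$ is a sequence of $(K_X+G)$-flips?
\end{ques}

We give a negative answer. It remains negative if one allows generalized pairs, flops, and any other factorization of the map $\phi$. The following notion covers all of these.

\begin{defn}
A small birational map $\phi:X\dashrightarrow X'$ of $\bQ$-factorial projective varieties is {\it logarithmic} if there is a generalized log canonical pair $(X,G+M)$, in the sense of \cite{BZ}, such that $D=K_X+G+M$ satisfies
$$p^*D\ \ge\ q^*\phi_*D$$
on a common resolution $p:W\to X$, $q:W\to X'$.
\end{defn}

By the negativity lemma, a sequence of flips of a log canonical pair is logarithmic, with $M=0$.

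\begin{thm}[=Main Theorem]\label{main}\
\begin{enumerate}
\item Let $Y$ be any smooth projective $3$-fold with a rank one foliation $\cF_Y$ with canonical singularities. There is a birational morphism $X\to Y$ from a smooth projective $3$-fold, isomorphic away from one point of $Y$, such that the induced foliation $\cF$ has canonical singularities and admits a sequence of two $K_\cF$-flips which is not logarithmic.

\item There is a smooth projective rational $3$-fold $X$ with a rank two foliation $\cF$ with simple singularities, which admits a sequence of $K_\cF$-flips that is not logarithmic. The flipping curves are pairwise disjoint.
\end{enumerate}
\end{thm}

\begin{cor}\label{higher}
Question \ref{question} has a negative answer in every dimension $n\ge 3$, for canonical foliations of rank $1$ and of rank $n-1$ on smooth projective varieties.
\end{cor}

\begin{rem}
Each single flip in the theorem is a klt log flip near its flipping curve. In (1), the divisor $K_\cF$ is big if $K_{\cF_Y}$ is, and $\cF$ is induced by a morphism if $\cF_Y$ is. In (2), the divisor $K_\cF$ is not pseudo-effective. We do not know whether there is an example of rank two with $K_\cF$ pseudo-effective.
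\end{rem}

Both examples rest on one observation. Blowing up a point of a smooth rational curve many times makes the curve contractible, with normal bundle $\cO(-a)\oplus\cO(-b)$ where $a,b$ are large and $b/a$ is close to $1$. For suitable curves tangent to $\cF$, the degree of $K_\cF$ stays equal to $-1$. A boundary which flips such a curve must have multiplicity almost $2$ along it.

In rank one we apply this to a curve which is smooth after a first flip, but has a cusp before it. No log canonical pair has multiplicity almost $2$ along a cuspidal curve. In rank two the obstruction is global. A first flip turns a curve whose class is interior to the cone of curves into a flipping curve, and this bounds the degree of $G$. Further flips then force $G$ through too many points.

In both cases the first flip is found by toric geometry. In rank one it is the opening move of the $2$-ray game on a tower of two weighted blowups, a device used for terminal $3$-folds in \cite{CH,Ch}.

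\section{conventions and basic estimates}

We work over $\bC$, and boundaries may have real coefficients. A foliation and its birational transforms are denoted by the same letter. A {\it $K_\cF$-flip} is a diagram $X\to Z\leftarrow X^+$ of small birational morphisms of normal projective varieties, where $X$ is $\bQ$-factorial, $\rho(X/Z)=1$, the divisor $-K_\cF$ is relatively ample on $X$, and $K_\cF$ is relatively ample on $X^+$.

For singularities of foliations we follow \cite{CS26}. In particular, log canonical means that invariant divisors have discrepancy $\ge0$ and the others have discrepancy $\ge -1$. We use the following facts.
\begin{itemize}
\item[(F1)] A smooth foliation on a smooth variety is canonical. A rank one foliation is log canonical at a singular point if a local generator has non-nilpotent linear part there (\cite[Fact I.ii.4]{MP}, \cite[\S 3]{CS26}).

\item[(F2)] Suppose that a corank one foliation on a smooth variety is given at a point by $\sum_{i=1}^s\lambda_i\,dt_i/t_i$, where the $t_i$ are part of a coordinate system. If $\sum k_i\lambda_i\ne0$ for all nonzero $(k_i)\in\bZ_{\ge0}^s$, then the singularity is simple. Simple singularities are canonical \cite[\S 2]{CS21}.
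\end{itemize}

For toric varieties we follow \cite{CLS}. Let $D_v$ be the divisor of a ray with primitive generator $v$. Given a function $\psi$ which is linear on each cone of a simplicial fan with convex support, put $D_\psi=\sum\psi(v)D_v$.
\begin{itemize}
\item[(T1)] Let $\cone{u,u',v}$ and $\cone{u,u',v'}$ be adjacent maximal cones. Write the linear relation among their generators as $\sum\alpha_ww=0$ with $\alpha_v,\alpha_{v'}>0$. The degree of $D_\psi$ on the curve of the wall $\cone{u,u'}$ is a positive multiple of $\sum\alpha_w\psi(w)$. These degrees are all $\ge0$ if and only if $\psi$ is convex. If $\psi$ is also rational, then $D_\psi$ is semiample, and its morphism removes exactly the walls of degree zero.

\item[(T2)] If both cones are smooth and $v+v'=au+bu'$, then the curve has normal bundle $\cO(-a)\oplus\cO(-b)$. For $a,b>0$, its $(-D_v)$-flip replaces $\cone{u,u'}$ by $\cone{v,v'}$.

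\item[(T3)] Star subdivisions give projective morphisms. Every fan has a smooth refinement by star subdivisions which keeps all its smooth cones \cite[Theorem 11.1.9]{CLS}.
\end{itemize}

\begin{lem}\label{mult}
Let $G\ge0$ be an $\bR$-divisor on a smooth $3$-fold $X$, and let $C\subset X$ be an irreducible curve.
\begin{enumerate}
\item If $C\cong\bP^1$ and all summands of its conormal bundle have degree at most $b$, then $G\cdot C\ge-b\mult_CG$.
\item If $(X,G)$ is log canonical, then $\mult_CG\le2$.
\item If $(X,G)$ is log canonical and $C=(t_3=t_1^2-t_2^3=0)$ in analytic coordinates at some point, then $\mult_CG\le\frac{11}{6}$.
\end{enumerate}
\end{lem}

\begin{proof}
A prime divisor $S$ of multiplicity $m$ along $C\cong\bP^1$ gives a nonzero section of $\operatorname{Sym}^m(N_C^\vee)\otimes\cO(S)|_C$. Hence $mb+S\cdot C\ge0$, and (1) follows by linearity. For (2), blow up the generic point of $C$.

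For (3), give $t_1,t_2,t_3$ the weights $3,2,6$. This defines a divisor over $X$ with log discrepancy $11$. The ideal $I=(t_3,t_1^2-t_2^3)$ is a prime complete intersection, so its symbolic and ordinary powers agree. A function of multiplicity $m$ along $C$ thus lies in $I^m$ and has weight at least $6m$. Therefore $6\mult_CG\le11$.
\end{proof}

\section{flips of rational curves}

In this section we turn a smooth rational curve into a flipping curve. Let $\Gamma\cong\bP^1$ lie in the smooth locus of a normal projective $3$-fold $X$, and let $q\in\Gamma$. Blow up $q$, then the point over $q$ of the proper transform of $\Gamma$, and so on, $k$ times in all. We write $\pi:X(k)\to X$ for the result and $C\subset X(k)$ for the proper transform of $\Gamma$. Note that $N_C\cong N_\Gamma\otimes\cO(-k)$.

\begin{lem}\label{contract}
For infinitely many $k$, there is a birational morphism from $X(k)$ to a normal projective variety whose exceptional locus is $C$.
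\end{lem}

\begin{proof}
Let $H$ be very ample. Take any $m$ so large that $I_\Gamma((m-1)H)$ is globally generated and $H^1(I_\Gamma(mH))=0$, and set $k=mH\cdot\Gamma$. Let $J\subset\cO_X$ be the ideal of the subscheme $kq\subset\Gamma$. The sequence
$$0\to I_\Gamma(mH)\to J(mH)\to\cO_\Gamma\to0$$
shows that $J(mH)$ is globally generated.

Let $E_1,\dots,E_k$ be the prime exceptional divisors of $\pi$, in order of appearance, and let $F_i=\sum_{j\ge i}E_j$ be the total transforms. The curve $C$ meets only $E_k$. Locally $J=(x^k,y,z)$, so $J\cdot\cO_{X(k)}=\cO(-\sum F_i)$. Hence
$$L=m\pi^*H-\sum_{i=1}^kF_i$$
is base point free, and $L\cdot C=0$.

The system $|L-\pi^*H|$ has no base points outside $\pi^{-1}(\Gamma)$, so every $L$-trivial curve lies in $\pi^{-1}(\Gamma)$. On $E_k\cong\bP^2$ the divisor $L$ is ample. For $i<k$ the surface $E_i$ is a plane blown up at one point, and $L|_{E_i}$ is the class of a fiber of its ruling. Thus the $L$-trivial curves are $C$ and these fibers, which are disjoint from $C$. Let $h:X(k)\to Z'$ be the birational contraction defined by $L$. Then $C$ is a whole fiber of $h$.

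Now consider $D=\sum_i(2i-k-1)F_i$. It has degree $2$ on the fibers of each $E_i$ with $i<k$, so it is $h$-ample over $Z'\setminus h(C)$. Its coefficient along $E_k$ is zero, so it is trivial over a neighborhood of $h(C)$. Therefore $D$ is $h$-semiample, and the morphism it defines over $Z'$ contracts exactly $C$.
\end{proof}

\begin{lem}\label{flip}
Let $\cF$ be a foliation on a $\bQ$-factorial projective $3$-fold $X$. Let $f:X\to Z$ be a birational morphism to a normal projective variety, whose exceptional locus is a curve $C\cong\bP^1$ in the smooth locus of $X$. Suppose that
$$K_\cF\cdot C=-1,\qquad N_C\cong\cO(-a)\oplus\cO(-b),\qquad 1\le a\le b\le2a+1.$$
Then the $K_\cF$-flip $X^+$ of $f$ exists and is $\bQ$-factorial. Over a neighborhood of $f(C)$, it is the flip of a klt pair. Moreover, every divisor $D$ on $X$ satisfies $D\sim-(D\cdot C)K_\cF$ over a neighborhood of $f(C)$.
\end{lem}

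\begin{proof}
We may work over a small affine neighborhood of $f(C)$, where $X$ is smooth. Let $I$ be the ideal of $C$. The summands of $I^m/I^{m+1}$ have degree at least $ma$. By the theorem on formal functions, $R^1f_*(I\otimes\mathcal L)=0$ for each line bundle $\mathcal L$ of degree $0$ on $C$. A trivialization of $\mathcal L|_C$ then extends, which proves the last assertion.

Since $2a-b\ge-1$, we likewise have $R^1f_*(I^2\otimes\mathcal L)=0$ whenever $\deg\mathcal L|_C\ge-b$. The two summands of $I/I^2$ therefore lift to sections of $I(aK_\cF)$ and $I(bK_\cF)$. After shrinking $Z$, their divisors $S_1,S_2$ are smooth and meet transversally exactly along $C$. We have $(K_X+S_1+S_2)\cdot C=-2$.

For small rational $\epsilon>0$, the pair $(X,(1-\epsilon)(S_1+S_2))$ is klt, and its log canonical divisor is $\bQ$-linearly equivalent to a positive multiple of $K_\cF$. Flips of klt pairs exist \cite[Corollary 1.4.1]{BCHM}, and this one is also the $K_\cF$-flip. Near the flipped locus, each divisor on $X^+$ is linearly equivalent to a multiple of $K_\cF$, and so is $\bQ$-Cartier.
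\end{proof}

Consider a sequence of flips and a smooth point at which all of them are isomorphisms. Blowing up this point on every model, including the bases of the flipping contractions, gives again a sequence of flips. We use this freely.

\begin{prop}\label{extend}
Let $X_0\dashrightarrow\dots\dashrightarrow X_s$ be a sequence of $K_\cF$-flips of $\bQ$-factorial projective $3$-folds. Let $\Gamma\cong\bP^1$ lie in the smooth locus of $X_s$, and let $q\in\Gamma$ be a point at which all the flips are isomorphisms. Suppose that $K_\cF\cdot C=-1$ on $X_s(k)$ for all $k\ge1$. Then for some $k$ the following hold.
\begin{enumerate}
\item There is a sequence of $K_\cF$-flips of $\bQ$-factorial $3$-folds
$$X_0(k)\dashrightarrow\dots\dashrightarrow X_s(k)\dashrightarrow X_{s+1}$$
whose last flipping curve is $C$.
\item If $G\ge0$ is an $\bR$-divisor on $X_s(k)$ with $(K_{X_s(k)}+G)\cdot C\le1$, then $\mult_CG>\frac{11}{6}$.
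\end{enumerate}
\end{prop}

\begin{proof}
Write $N_C=\cO(-a)\oplus\cO(-b)$ with $a\le b$. As $k$ grows, $a$ tends to infinity and $b-a$ is constant. So (1) holds for infinitely many $k$ by Lemmas \ref{contract} and \ref{flip}. Since $K_{X_s(k)}\cdot C=a+b-2$, Lemma \ref{mult}(1) gives
$$\mult_CG\ \ge\ \frac{a+b-3}{b}.$$
The right hand side tends to $2$.
\end{proof}

Property (2) depends only on $N_C$. It is thus unaffected by later modifications away from $C$.

\section{foliations of rank one}

We first build a local model. Let $\cF$ be the foliation of $\bC^3$ generated by $\partial/\partial z$, with first integrals $x,y$. View $\bC^3$ as the toric variety of the cone spanned by the standard basis $e_1,e_2,\rho$. The one-parameter subgroup $\rho$ is generated by $\xi=z\,\partial/\partial z$.

\begin{lem}\label{canonical}
Let $V\to\bC^3$ be a proper birational morphism which is equivariant for $\rho$ and isomorphic away from the origin, with $V$ smooth. Let $D_\rho$ be the proper transform of $(z=0)$. Then $\cF$ is canonical on $V$, and $K_\cF\sim-D_\rho$.
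\end{lem}

\begin{proof}
Any divisor over $V$ whose center maps to the origin is a component of the zero set of the first integral $x$. It is therefore invariant.

The $\bC^*$-action is linearizable at each fixed point. Along a fixed divisor $(t=0)$, the field $\xi$ is thus locally a constant multiple of $t\,\partial/\partial t$, so that $\cF$ is smooth and transverse to the divisor. It follows that $D_\rho$ is the only fixed divisor, and that $K_\cF\sim-D_\rho$.

Away from $D_\rho$ the field $\xi$ generates $\cF$, and at each of its zeros the linear part is nonzero and semisimple. By (F1), $\cF$ is log canonical. Its singular locus maps to the origin, so all divisors centered there are invariant and have discrepancy $\ge0$. The remaining divisors have discrepancy $\ge0$ by (F1).
\end{proof}

Subdivide $\cone{e_1,e_2,\rho}$ at $u$ and then at $v$, where
$$u=(1,1,1),\qquad v=(5,2,1)=4e_1+e_2+u.$$
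Let $\psi$ vanish on $e_1,e_2,\rho$, with $\psi(u)=-1$ and $\psi(v)=-2$. The interior walls are as follows.
$$\begin{array}{|l|l|c|}
\hline
\text{wall}&\text{relation}&\text{value on }\psi\\
\hline
\cone{e_1,u}&\rho+v-3e_1-2u=0&0\\
\cone{\rho,u}&e_1+e_2+\rho-u=0&1\\
\cone{e_2,u}&4\rho+v+3e_2-5u=0&3\\
\cone{v,e_1},\ \cone{v,e_2},\ \cone{v,u}&4e_1+e_2+u-v=0&1\\
\hline
\end{array}$$
By (T1), $D_\psi$ defines a projective contraction over $\bC^3$ whose exceptional locus is the curve $C_1$ of $\cone{e_1,u}$. The two adjacent cones $\cone{e_1,u,\rho}$ and $\cone{e_1,u,v}$ are smooth, and $N_{C_1}=\cO(-2)\oplus\cO(-3)$.

Next subdivide at
$$w=2v-\rho=5e_1+2e_2+v,$$
and take a smooth refinement as in (T3). This keeps the two cones adjacent to $C_1$, the smooth cone $\cone{v,w}$, and the boundary of $\cone{e_1,e_2,\rho}$. The same star subdivisions can be made on the base of the contraction and on its toric flip. We obtain a diagram
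$$V\longrightarrow Z_V\longleftarrow V^+ \eqno{\dagger}$$
of toric varieties, projective over $\bC^3$ and isomorphic to $\bC^3$ away from the origin, with $V$ smooth. By Lemma \ref{canonical}, $K_\cF\cdot C_1=-1$.

The fan of $V^+$ contains the smooth cones $\cone{\rho,v}$ and $\cone{v,w}$. Since $\rho+w=2v$, they define an open subset
$$\operatorname{Tot}(\cO_{\bP^1}(-2))\times\bC^*\subset V^+.$$
Let $\Gamma$ be the zero section over $1\in\bC^*$. It is a smooth rational curve in the smooth locus, and it is the closure of a $\rho$-orbit in $D_v$. It meets $D_\rho$ transversally at one point, and meets $D_w$ at another point $q$. The map $V\dashrightarrow V^+$ is an isomorphism at $q$.

On $V$, let $t_1,t_2,t_3$ be the coordinates of the chart $\cone{e_1,u,v}$. As $\rho=3e_1+2u-v$, the same orbit is $s\mapsto(s^3,s^2,0)$ in this chart. So the proper transform of $\Gamma$ on $V$ is the cuspidal curve
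$$(t_3=t_1^2-t_2^3=0). \eqno{\ddagger}$$

\begin{prop}\label{rankone}
Let $(Y,\cF_Y)$ be as in Theorem \ref{main}(1). There is a smooth projective modification $X\to Y$ over one point, on which $\cF$ is canonical, together with $K_\cF$-flips $X\dashrightarrow X_1\dashrightarrow X_2$ such that:
\begin{enumerate}
\item the first flip is an isomorphism at the generic point of the second flipping curve $C_2\subset X_1$;
\item if $(X,G)$ is log canonical and $G_1$ is the transform of $G$ on $X_1$, then $(K_{X_1}+G_1)\cdot C_2>1$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a point $P\in Y$ where $\cF_Y$ is smooth, and analytic coordinates at $P$ in which it is generated by $\partial/\partial z$. Since $\bC^3$ is smooth, each variety in $\dagger$ is the blowup of an ideal cosupported at the origin. Our coordinates turn these into ideals on $Y$ cosupported at $P$. Their blowups are projective varieties
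$$\widetilde Y\longrightarrow Z\longleftarrow\widetilde Y^+$$
which agree analytically with $\dagger$ near $P$. By Lemma \ref{flip}, this is a $K_\cF$-flip of $\bQ$-factorial $3$-folds.

We apply Proposition \ref{extend} to $q\in\Gamma\subset\widetilde Y^+$. In the local model, the blowups over $q$ are equivariant and take place away from $D_\rho$. Lemma \ref{canonical} then shows that $\cF$ is canonical on $\widetilde Y(k)$, and that $K_\cF\cdot C=-1$ on $\widetilde Y^+(k)$, for every $k$. For the $k$ given by the proposition, set
$$X=\widetilde Y(k),\qquad X_1=\widetilde Y^+(k),\qquad C_2=C.$$
Then (1) is clear.

If (2) fails for $G$, then $\mult_{C_2}G_1>\frac{11}{6}$. By (1), this is also the multiplicity of $G$ along the proper transform of $C_2$ on $X$. That curve has the cusp $\ddagger$, which contradicts Lemma \ref{mult}(3).
\end{proof}

\section{foliations of rank two}

We start with a toric $3$-fold carrying two flips. Put
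$$\begin{array}{lll}
u_1=(-1,-1,0),&u_2=(1,0,0),&u_3=(0,1,0),\\
\rho=(0,0,-1),&v=(2,3,1),&w=(0,-1,1).
\end{array}$$
The cones $\cone{\rho,u_i,u_j}$ and $\cone{v,u_i,u_j}$ form the fan of a $\bP^2$-bundle over $\bP^1$. Let $\Sigma$ be its star subdivision at $w=v+4u_1+2u_2$. Let $C_1$ and $C_2$ be the curves of the walls $\cone{u_2,u_3}$ and $\cone{u_1,u_2}$. They are disjoint, and the four maximal cones adjacent to them are smooth. The relations
$$\rho+v=2u_2+3u_3,\qquad\rho+w=u_1+u_2$$
give $N_{C_1}=\cO(-2)\oplus\cO(-3)$ and $N_{C_2}=\cO(-1)^{\oplus2}$. Let $\Sigma'$ be the fan in which $\cone{u_2,u_3}$ is replaced by $\cone{\rho,v}$.

The class of $D_\psi$ is determined by the three numbers
\begin{align*}
c&=\psi(\rho)+\psi(v)-2\psi(u_2)-3\psi(u_3),\\
f&=\psi(u_1)+\psi(u_2)+\psi(u_3),\\
g&=\psi(w)+2\psi(u_3)-\psi(v)-2\psi(u_1).
\end{align*}
Up to positive factors, its degrees on the invariant curves are as follows.
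$$\begin{array}{|l|c|c|}
\hline
\text{wall}&\Sigma&\Sigma'\\
\hline
\cone{u_2,u_3}&c&\\
\cone{\rho,v}&&-c\\
\cone{u_1,u_2}&c+f+g&c+f+g\\
\cone{u_1,u_3}&c+2f&c+2f\\
\cone{\rho,u_1}&f&f\\
\cone{\rho,u_2}&f&c+3f\\
\cone{\rho,u_3},\ \cone{v,u_3}&f&c+2f\\
\cone{v,u_1}&g&g\\
\cone{v,u_2}&2f+g&4c+6f+3g\\
\cone{w,u_1},\ \cone{w,u_2},\ \cone{w,v}&2f-g&2f-g\\
\hline
\end{array}$$
On $\Sigma$, the class $(c,f,g)=(0,2,1)$ is nef and contracts exactly $C_1$. On $\Sigma'$, the class $(-3,2,1)$ is nef and contracts exactly $C_2$.

The vector $-\rho=\frac12(v+w+2u_1)$ is interior to $\cone{v,w,u_1}$. Subdivide $\Sigma$ at $-\rho$, take a smooth refinement as in (T3), and let $Y$ be the resulting projective toric $3$-fold. The four cones adjacent to $C_1,C_2$ are kept, and so is the smooth cone $\cone{v,u_1}$. The same star subdivisions can be made on $\Sigma'$ and on the bases of both contractions. Hence $C_1$ still has a projective contraction on $Y$, and $C_2$ has one after the toric flip of $C_1$.

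Let $\cF$ be the foliation on $Y$ defined by
$$\omega=\frac{dx}{x}+\sqrt2\,\frac{dy}{y},$$
where $x,y,z$ are the coordinates of the torus.

\begin{lem}\label{simple}
The foliation $\cF$ has simple singularities on $Y$. The curves $C_1,C_2$ are the flipping curves of a sequence of two $K_\cF$-flips.
\end{lem}

\begin{proof}
The residue of $\omega$ along the divisor of $(n_1,n_2,n_3)$ is $n_1+\sqrt2\,n_2$. It vanishes only for $\pm\rho$. In the chart of a maximal cone with generators $w_i$, we have $\omega=\sum\lambda_i\,dt_i/t_i$, where the $\lambda_i$ are these residues.

Suppose that $\sum k_i\lambda_i=0$, where $k_i\in\bZ_{\ge0}$ and the sum runs over the $w_i\ne\pm\rho$. Then $\sum k_iw_i\in\bZ\rho$. Both $\rho$ and $-\rho$ span rays of the fan, so all $k_i$ vanish.

At any point of the chart, $\omega$ is either holomorphic and nonzero, or the sum of some of the logarithmic terms and a closed holomorphic form. In the second case the holomorphic part is absorbed by multiplying a coordinate by a unit, and (F2) applies. We also find
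$$K_\cF\sim K_Y+\sum_{n\ne\pm\rho}D_n\sim-D_\rho-D_{-\rho}.$$
Thus $K_\cF\cdot C_1=K_\cF\cdot C_2=-1$, and we conclude by Lemma \ref{flip}.
\end{proof}

Although $C_2$ is extremal after the first flip, its class on $Y$ is interior to the cone of curves. This gives the following bound.

\begin{lem}\label{bounded}
Fix a very ample divisor $H$ on $Y$. There is a constant $d$ with the following property. If $B\ge0$ is an $\bR$-divisor with $B\cdot C_2\le1$, and $(Y,B)$ is log canonical near the toric boundary, then $B\cdot H^2\le d$.
\end{lem}

\begin{proof}
By Lemma \ref{mult}(1) and (2), for each invariant curve $T\subset Y$ there is a constant $b_T$, independent of $B$, such that $B\cdot T\ge-b_T$. Together with $B\cdot C_2\le1$, these inequalities define a polyhedron in $N^1(Y)_\bR$. Its recession cone consists of the nef classes which vanish on $C_2$. It is enough to show that this cone is zero.

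Let $D_\psi$ be such a class, so that $\psi$ is convex. Define $c,f,g$ as above. Then $c=D_\psi\cdot C_1\ge0$, and $f\ge\psi(u_1+u_2+u_3)=0$. Since $\psi$ is linear on $\cone{v,u_1}$,
$$\psi(v)+2\psi(u_1)=\psi(v+2u_1)=\psi(w+2u_3)\le\psi(w)+2\psi(u_3),$$
so $g\ge0$ as well. But $c+f+g=D_\psi\cdot C_2=0$, and hence $c=f=g=0$.

After subtracting a linear function, $\psi$ therefore vanishes on the six generators of $\Sigma$. These span $\bR^3$ as a cone, so $\psi\le0$ everywhere. As $\psi(n)+\psi(-n)\ge0$ for all $n$, we get $\psi=0$.
\end{proof}

\begin{prop}\label{ranktwo}
There is a composite of point blowups $X\to Y$, on which $\cF$ has simple singularities, and a sequence of $K_\cF$-flips of pairwise disjoint curves $C_1,\dots,C_s\subset X$, with the following property. For every log canonical pair $(X,G)$ one has $(K_X+G)\cdot C_j>1$ for some $j$.
\end{prop}

\begin{proof}
Choose an integer $t>0$ with $\frac56\,tH^3>d$. Three general members of $|tH|$ meet transversally in $N=t^3H^3$ points $P_1,\dots,P_N$ of the torus. Let $\sigma:\widetilde Y\to Y$ be their blowup, with exceptional planes $E_j$.

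At $P_j$ the foliation is smooth, with a submersive analytic first integral $h_j$ vanishing at $P_j$. The proper transform $L_j$ of $(h_j=0)$ meets $E_j$ in a line $\Gamma_j$. Pick a point $q_j\in\Gamma_j$.

After $k\ge1$ blowups along $\Gamma_j$ at $q_j$, the reduced zero divisor $\Delta_j$ of $h_j$ has simple normal crossings. Locally $h_j$ is a monomial, so the singularities of $\cF$ are simple by (F2). Near the fiber over $P_j$, the divisor $K_\cF$ is the canonical divisor plus $\Delta_j$. The proper transform of $\Gamma_j$ is the intersection of those of $E_j$ and $L_j$. It meets exactly one more component of $\Delta_j$, transversally at one point. By adjunction, $K_\cF$ has degree $-2+1=-1$ on it.

We may thus start from the two flips of Lemma \ref{simple}, lifted to $\widetilde Y$, and apply Proposition \ref{extend} to $\Gamma_1,\dots,\Gamma_N$ in turn. This gives $X\to\widetilde Y$ and a sequence of $s=N+2$ flips. The flipping curves are $C_1$, $C_2$, and the proper transforms $C_{j+2}$ of the $\Gamma_j$. They are pairwise disjoint.

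Suppose that $(X,G)$ is log canonical and that $(K_X+G)\cdot C_j\le1$ for all $j$. Let $B$ be the pushforward of $G$ to $Y$, and let $\widetilde B$ be the proper transform of $B$ on $\widetilde Y$. The morphism $X\to Y$ is an isomorphism near the toric boundary, and $K_X\cdot C_2=0$. So $B\cdot H^2\le d$ by Lemma \ref{bounded}.

On the other hand, $\mult_{C_{j+2}}G>\frac{11}{6}$ by Proposition \ref{extend}(2). The only exceptional divisor of $X\to Y$ containing $C_{j+2}$ is the transform of $E_j$, and its coefficient in $G$ is at most $1$. Hence
$$\mult_{P_j}B=\deg(\widetilde B|_{E_j})\ge\mult_{\Gamma_j}\widetilde B>\tfrac56 .$$
The divisor $t\sigma^*H-\sum E_j$ is base point free by the choice of the $P_j$. Therefore
$$0\le\Big(t\sigma^*H-\sum E_j\Big)^2\cdot\widetilde B=t^2\,B\cdot H^2-\sum_j\mult_{P_j}B<t^2\Big(d-\tfrac56\,tH^3\Big).$$
This contradicts the choice of $t$.
\end{proof}

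\section{proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi:X=X_0\dashrightarrow\dots\dashrightarrow X_s$ be the sequence of Proposition \ref{rankone} or of Proposition \ref{ranktwo}, with flipping curves $C_j\subset X_{j-1}$. Put $J=\{2\}$ in the first case and $J=\{1,\dots,s\}$ in the second. For an $\bR$-divisor $D$ on $X$, write $D_i$ for its transform on $X_i$. Suppose that $\phi$ is logarithmic, with $D=K_X+G+M$.

{\bf 1.} We claim that $D_{j-1}\cdot C_j\le0$ for all $j\in J$. Let $Q$ be the exceptional divisor of the blowup of $C_j$. Take a common resolution $p_i:W\to X_i$ on which $Q$ appears, and let $\delta_i$ be the coefficient of $Q$ in $p_{i-1}^*D_{i-1}-p_i^*D_i$. By assumption $\sum_i\delta_i\ge0$.

For $i\ne j$, the $i$-th flip is an isomorphism at the generic point of the center of $Q$, so $\delta_i=0$. By Lemma \ref{flip}, the $j$-th flip is locally the flip of a klt pair, and $D_{j-1}$ is locally proportional to the log canonical divisor of that pair. Such a flip strictly increases the discrepancy of every divisor centered in the flipping locus \cite[Lemma 3.38]{KM}. Hence $\delta_j$ is a positive multiple of $-D_{j-1}\cdot C_j$, and the claim follows.

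{\bf 2.} We pass to an ordinary pair. Let $A$ be ample on $X$ and let $0<\epsilon<1$. Since $X$ is smooth, $(X,(1-\epsilon)G+(1-\epsilon)M)$ is generalized klt. As in \cite[proof of Lemma 4.4]{BZ}, there is then a klt pair $(X,\Delta)$ with
$$\Delta\sim_\bR(1-\epsilon)(G+M)+\epsilon A.$$
For small $\epsilon$, Step 1 gives $(K_{X_{j-1}}+\Delta_{j-1})\cdot C_j\le1$ for all $j\in J$.

{\bf 3.} In rank one this contradicts Proposition \ref{rankone}(2). In rank two the flipping curves are disjoint, so the intersection numbers may be computed on $X$, and this contradicts Proposition \ref{ranktwo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
Multiply one of the two sequences by $\bP^{n-3}$. For rank $n-1$, pull back the foliation of rank two. Its singularities are simple by (F2). For rank $1$, start from a smooth foliation $\cF_Y$, and foliate each $X\times\{\mathrm{pt}\}$ by $\cF$. The proof of Lemma \ref{canonical} shows that this foliation is canonical.

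In both cases we obtain a sequence of foliated flips. Suppose that they were the flips of a log canonical pair on $X\times\bP^{n-3}$. Its restriction to a general $X\times\{\mathrm{pt}\}$ would be a log canonical pair for which the original sequence consists of log flips. This is impossible by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[ACSS]{ACSS} F. Ambro, P. Cascini, V. V. Shokurov, C. Spicer, {\it Positivity of the moduli part}, arXiv:2111.00423.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem[BZ]{BZ} C. Birkar, D.-Q. Zhang, {\it Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES {\bf 123} (2016), 283--331.

\bibitem[CMS]{CMS} P. Cascini, R. Mascharak, C. Spicer, {\it Foliated minimal models and flops}, arXiv:2608.09663.

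\bibitem[CS21]{CS21} P. Cascini, C. Spicer, {\it MMP for co-rank one foliations on threefolds}, Invent. Math. {\bf 225} (2021), 603--690.

\bibitem[CS23]{CS23} P. Cascini, C. Spicer, {\it MMP for algebraically integrable foliations}, arXiv:2303.07528.

\bibitem[CS25]{CS25} P. Cascini, C. Spicer, {\it On the MMP for rank one foliations on threefolds}, arXiv:2012.11433.

\bibitem[CS26]{CS26} P. Cascini, C. Spicer, {\it Recent progress on the Minimal Model Program for foliations}, arXiv:2604.09027.

\bibitem[CC]{CC} C.-W. Chang, Y.-A. Chen, {\it On toric and toroidal foliations}, arXiv:2308.05053.

\bibitem[CHLX]{CHLX} G. Chen, J. Han, J. Liu, L. Xie, {\it Minimal model program for algebraically integrable foliations and generalized pairs}, arXiv:2309.15823.

\bibitem[Ch]{Ch} J. A. Chen, {\it Birational maps of $3$-folds}, arXiv preprint, 2013.

\bibitem[CH]{CH} J. A. Chen, C. D. Hacon, {\it Factoring $3$-fold flips and divisorial contractions to curves}, J. Reine Angew. Math. {\bf 657} (2011), 173--197.

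\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck, {\it Toric varieties}, Grad. Stud. Math. {\bf 124}, Amer. Math. Soc., 2011.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem[LMX]{LMX} J. Liu, F. Meng, L. Xie, {\it Minimal model program for algebraically integrable foliations on klt varieties}, arXiv:2404.01559.

\bibitem[Mc]{Mc} M. McQuillan, {\it Semi-stable reduction of foliations}, IH\'ES preprint, 2005.

\bibitem[MP]{MP} M. McQuillan, D. Panazzolo, {\it Almost \'etale resolution of foliations}, J. Differential Geom. {\bf 95} (2013), 279--319.

\bibitem[Sp]{Sp} C. Spicer, {\it Higher-dimensional foliated Mori theory}, Compos. Math. {\bf 156} (2020), 1--38.

\bibitem[SS]{SS} C. Spicer, R. Svaldi, {\it Local and global applications of the Minimal Model Program for co-rank $1$ foliations on threefolds}, J. Eur. Math. Soc. {\bf 24} (2022), 3969--4025.

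\end{thebibliography}

\end{document}
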